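\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\jac}{\mathcal Jac}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
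\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Picard groups of stacks of uniform cyclic covers]{Picard groups of stacks of uniform cyclic covers:\\ \'etale covers and arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral Picard group of the stack of degree $n$ uniform cyclic covers of genus $g$ curves, over every field and for every number of branch points, with the sole exception of \'etale covers of genus two curves. For \'etale covers and $g\ge3$ the group is generated by tautological classes, unless $g=3$ and $n$ is even, when there is one more generator, of order two. For \'etale covers in genus two we show that the rank is unbounded in $n$, so that there is no tautological description.
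\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $k$ of characteristic $p\ge0$ and integers $h,g\ge 0$ and $n\ge2$. Following Poma, Talpo and Tonini \cite{PTT}, we write $\B_{h,g,n}$ for the $k$-stack of uniform cyclic covers $D\to C$ of degree $n$, where $D$ and $C$ are smooth curves of genus $h$ and $g$. Such a cover is obtained by extracting an $n$-th root of a section of $L^n$, where $L$ is an invertible sheaf on $C$ whose degree $d$ is determined by
\[
h=1+n(g-1)+\tbinom n2 d .
\]
We assume that $d$ is a non negative integer, since otherwise the stack is empty.

In \cite[Theorem A]{PTT} the group $\Pic\B_{h,g,n}$ is computed when $d$ is large. For $g\ge2$ it is assumed there that $k$ is algebraically closed of characteristic $0$ and that $nd>2g-2$ (slightly more if $g=2,3$). For $g=1$ and $d>0$ it is assumed that $p\nmid nd$. \'Etale covers, for which $d=0$, are treated only when $g=1$ and $n=2$. Our purpose is to remove these restrictions, and most of the work concerns \'etale covers.

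Fringuelli and Viviani have since computed the Picard group of the universal Jacobian modulo $\Pic\M_g$ in all characteristics \cite{FVa}, and $\Pic \M_g$ when $p\ne2$ or $g\le5$ \cite{FVb}. Together with \cite[Proposition 4.6]{PTT} this extends the result for large $d$ to $p\nmid 2n$. For \'etale covers the closest results are over $\C$. By Putman \cite{Put} the Picard group has rank one if $g\ge5$. Its torsion is dual to the abelianization of a symmetric mapping class group, which was computed for $g\ge4$ by Sato \cite{Sat} when $n=2$ and by Zhong \cite{Zho} when $n$ is an odd prime. For Prym curves of genus two see \cite{CIL}.

Let $\pi$ be the universal genus $g$ curve, $\cL$ the universal invertible sheaf on it, and $d_\pi$ the determinant of cohomology. Writing Picard groups additively, we set
\[
\lambda=\det\pi_*\omega_\pi,\qquad \alpha=d_\pi(\cL)-\lambda,\qquad \beta=d_\pi(\cL\otimes\omega_\pi)-\lambda,\qquad \rho=\tbinom n2\alpha+\tbinom{n+1}2\beta .
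\]
We call the integral combinations of $\lambda,\alpha,\beta$ tautological. We prove the following.

\begin{thmx}\label{main}
Let $k$ be any field. The stack $\B_{h,g,n}$ is non empty if and only if $p\nmid n$ or $nd=2-2g$. Assume that it is non empty.
\begin{enumerate}
\item Let $d=0$ and $g\ge3$. If $g\ge4$ or $n$ is odd, then $\Pic\B_{h,g,n}$ is generated by $\lambda,\alpha,\beta$ with the only relations
\[
\rho=0,\qquad n(\alpha+\beta)=0 .
\]
If $g=3$ and $n$ is even, one has to add the generator $\epsilon$ of \ref{eps} and the relation $2\epsilon=0$. Thus
\[
\Pic\B_{h,g,n}\simeq\begin{cases}
\Z\times(\Z/n\Z)^2&\text{if $n$ is odd},\\
\Z\times\Z/2n\Z\times\Z/\frac n2\Z&\text{if $n$ is even and } g\ge4,\\
\Z\times\Z/2n\Z\times\Z/\frac n2\Z\times\Z/2\Z&\text{if $n$ is even and } g=3.
\end{cases}
\]
\item Let $d>0$, and put $e=2$ if $p\ne2$ and $e=1$ if $p=2$. If $g=0$, then $\Pic\B_{h,g,n}$ is cyclic of order $en(nd-1)/\gcd(2,d+1)$. If $g\ge1$, it is generated by $\lambda,\alpha,\beta$ with the only relations $e\rho=0$ and
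\[
\begin{cases}
10\lambda=0&\text{if } g=2,\\
12\lambda=0,\quad \beta-\alpha=d\lambda&\text{if } g=1,\\
2\alpha=0\ \text{ in addition}&\text{if }(g,n,d)=(1,2,1).
\end{cases}
\]
\item Let $d=0$ and $g=1$. Then $\Pic\B_{1,1,n}$ is the Picard group of the modular stack of elliptic curves $E$ with an embedding $\mu_n\to E$. Over $\C$ it is uncountable for $n\ge13$.
\item Let $d=0$, $g=2$ and $k=\C$. Then the tautological subgroup is finite, whereas the rank of $\Pic\B_{h,2,n}$ is at least $n/8-o(n)$.
\end{enumerate}
\end{thmx}

The case $(g,d)=(2,0)$ is the only one in which we do not determine the group. Parts (3) and (4) show that the bound $g\ge3$ in (1) cannot be lowered. The theorem also amends \cite[Theorem A]{PTT} in two degenerate situations. If $p\mid n$ the stack is usually empty. If $p=2$ the discriminant is a square, which accounts for the number $e$; the same phenomenon is used for configurations on $\PP^1$ in \cite{Pla}.

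The proof in \cite{PTT} realizes $\B_{h,g,n}$ as an open substack of a vector bundle over the universal Jacobian, and nothing of the kind is available for $d=0$. Over $\C$ we bound the torsion from above with Johnson's theorems on the Torelli group, following the strategy of \cite{Sat,Zho}. Working in a central extension shows at the same time that $\lambda$ is indivisible. The lower bound comes from degenerations, in the spirit of \cite{Jar}. We need Putman's theorem on the rank also for $g=3,4$, so we prove the required version by the inductive method of Arbarello and Cornalba \cite{AC}, with a separate argument in genus three.

The rank and the part prime to $p$ pass to characteristic $p$ by specialization, as in \cite{Mor,FVb}. For the $p$-part of $\Pic\M_g$, the paper \cite{FVb} uses a flatness theorem of Raynaud, which does not suffice when $p=2$. We use instead the splitting of Deligne and Illusie \cite{DI} to show that a $p$-torsion sheaf is detected on the boundary, and then argue by induction on the genus. For $d>0$ the vector bundle of \cite{PTT} is replaced by Lefschetz theorems for \'etale covers of symmetric products.

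Section \ref{prel} contains some general lemmas. Section \ref{level} studies curves with level structure. Sections \ref{etale} and \ref{ram} deal with \'etale and ramified covers, and Section \ref{end} completes the proof of Theorem \ref{main}.

\subsection*{Notations}
The condition $p\nmid n$ always holds if $p=0$. We write $\jac_{d,g}$ for the stack of smooth genus $g$ curves with an invertible sheaf of degree $d$.

For families of nodal curves the Deligne pairing $\langle L,M\rangle=d_\pi(L\otimes M)-d_\pi(L)-d_\pi(M)+\lambda$ is bilinear, and $d_\pi(\omega_\pi\otimes L^{-1})=d_\pi(L)$ \cite[XIII.5]{ACG}. Hence there are canonical isomorphisms
\begin{equation}\label{taut}
\langle\cL,\cL\rangle=\alpha+\beta,\qquad\langle\cL,\omega_\pi\rangle=\beta-\alpha,\qquad d_\pi(\cL^{-n})-\lambda=\rho .
\end{equation}

We denote by $\Sigma$ a closed oriented surface of genus $g$ and put $H=H_1(\Sigma,\Z)$, with symplectic basis $a_i,b_i$. A \emph{loop} is an isotopy class of essential simple closed curves, and $T_c$ is the Dehn twist about the loop $c$. Basic facts on mapping class groups are taken from \cite{FM}. Cohomology of complex varieties has rational coefficients unless otherwise stated.

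\section{Preliminaries}\label{prel}

In this section $k$ is algebraically closed. We let $W\subset\C$ be a strict henselization of $\Z_{(p)}$ (so $W=\ov\Q$ if $p=0$) and fix a homomorphism $W\to k$.

\begin{lemma}\label{wild}
If $p\mid n$ and $\B_{h,g,n}\neq\emptyset$, then $nd=2-2g$. That is, $(g,d)=(1,0)$ or $(g,n,d)=(0,2,1)$.
\end{lemma}
\begin{proof}
Locally the cover has equation $y^n=u$, and it is smooth if and only if $du$ has no zeros. Since $d(v^nu)=v^ndu$, the forms $du$ glue to a nowhere vanishing section of $L^n\otimes\omega_C$.
\end{proof}

\begin{remark}\label{spec}
Let $\mathcal X$ be the complement of a relative normal crossing divisor in a smooth and proper Deligne--Mumford stack over $W$. Then the boundary components of $\mathcal X_k$ and $\mathcal X_\C$ correspond bijectively. Moreover a lisse sheaf on $\mathcal X$ with coefficients prime to $p$ has the same cohomology on $\mathcal X_k$ and on $\mathcal X_\C$, compatibly with Chern classes of invertible sheaves on $\mathcal X$. This is the usual consequence of Abhyankar's lemma and of smooth and proper base change.
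\end{remark}

\begin{remark}\label{forms}
Let $p>0$, let $Y$ be a proper integral Deligne--Mumford stack over $k$, and let $L$ be an invertible sheaf with a trivialization of $L^p$. On every smooth $k$-stack $T$ mapping to $Y$ we get a $1$-form $\omega_T=du/u$, where the unit $u$ is the $p$-th power of a local generator of $L$. These forms are compatible with pullback. If $\omega_T=0$, then $u$ has a unique $p$-th root, so $L_{|T}$ is trivial. Conversely, $\omega_T=0$ if $T\to Y$ factors through a proper integral stack on which $L$ is trivial.
\end{remark}

The next lemma is a variation on Raynaud's proof of Kodaira vanishing \cite[2.8, 2.9]{DI}. The divisor is not assumed to be ample, or even big.

\begin{lemma}\label{lef}
Let $p>0$. Let $Y$ be a smooth, proper and connected Deligne--Mumford stack over $k$ and let $D\ne\emptyset$ be a normal crossing divisor such that $(Y,D)$ lifts to $W_2(k)$. Assume that $H^0(D,\cO_D(-rD))=0$ for all $r\ge1$. Then a $1$-form on $Y$ whose pullback to the normalization of $D$ vanishes is zero.
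\end{lemma}
\begin{proof}
For $r\ge1$ put $u(r)=h^1(\cO(-rD))$ and $v(r)=h^0(\Omega^1(\log D)(-rD))$. In local coordinates one sees that the forms in the statement are the sections of $\Omega^1(\log D)(-D)$, so we must prove $v(1)=0$.

Let $F\colon Y\to Y'$ be the relative Frobenius. By \cite[2.1, 4.2]{DI} the lifting gives, for every $p$, an isomorphism
\[
\tau_{\le1}F_*\Omega^\bullet_Y(\log D)\simeq\cO_{Y'}\oplus\Omega^1_{Y'}(\log D')[-1].
\]
Its construction is \'etale local, so it applies to Deligne--Mumford stacks. Tensoring with $\cO(-rD')$ shows that $\mathbb H^1(\Omega^\bullet_Y(\log D)(-prD))$ has dimension $u(r)+v(r)$. The Hodge spectral sequence then gives
\[
u(r)+v(r)\le u(pr)+v(pr).
\]
By the hypothesis $u$ is non increasing, and therefore $v(r)\le v(pr)$. Since $v(r)=0$ for large $r$, we get $v(1)=0$.
\end{proof}

Let $N\ge2$ be prime to $p$ and let $C$ be a curve of genus $g\ge2$ with Jacobian $J$. Put
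\[
S=\{(x,y,L)\in C\times C\times J\mid L^N\simeq\cO(x-y)\}.
\]
The projection $q\colon S\to C\times C$ is \'etale and Galois with group $J[N]$. The preimage of the diagonal is the disjoint union of the curves $C_\eta=\{(x,x,\eta)\}$ for $\eta\in J[N]$. Let $F_1,F_2$ be the classes of the fibers of the two maps to $C$. As $C$ varies, the surfaces $S$ form a smooth and proper family over $\M_g$.

\begin{lemma}\label{surface}
The surface $S$ is connected and $q^*$ is bijective on global $1$-forms. If $k=\C$, then $H^1(S)=H^1(C)^2$, and the classes in $H^2(S)$ with finite monodromy orbit are spanned by $F_1$, $F_2$ and the $C_\eta$.
\end{lemma}
\begin{proof}
We have $q_*\cO_S=\bigoplus_\eta\eta\boxtimes\eta^{-1}$, so the claims in degrees $0$ and $1$ follow from the K\"unneth formula. In the same way
\[
H^2(S,\C)=H^2(C\times C,\C)\oplus\bigoplus_{\chi\ne1}H^1(C,\chi)\otimes H^1(C,\chi^{-1}),
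\]
where $\chi$ runs over the characters of $H/NH$. Let $\Gamma$ be a subgroup of finite index in the level $N$ mapping class group. It preserves each summand, and its invariants in the first one have dimension $3$.

Given $\chi\neq1$, there is a one-holed torus in $C$ such that $\chi$ is trivial on its complement $\Sigma'$. Restriction gives $H^1(C,\chi^{\pm1})\simeq H^1(\Sigma',\C)$: it is surjective since $H^1_c(\Sigma')\to H^1(\Sigma')$ is, and both sides have dimension $2g-2$. The elements of $\Gamma$ supported on $\Sigma'$ act on the summand of $\chi$ as on $H^1(\Sigma',\C)^{\otimes2}$, through a subgroup of finite index of $\Sp_{2g-2}(\Z)$. So this summand has at most a line of invariants, and $\dim H^2(S)^\Gamma\le N^{2g}+2$.

It remains to see that the $N^{2g}+2$ classes listed are independent. Intersecting a linear relation with each $C_\eta$ shows that all the $C_\eta$ have the same coefficient. The relation thus comes from $C\times C$, where the two fibers and the diagonal are independent.
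\end{proof}

\section{Curves with level structure and their boundary strata.}\label{level}

In this section $k$ is algebraically closed and we fix an integer $N\ge3$ prime to $p$.

For $g\ge1$ let $X_g$ be the $W$-scheme of genus $g$ curves (elliptic curves if $g=1$) with a symplectic level $N$ structure. Let $\ov X_g$ be the normalization of $\ov\M_g$ (of $\ov\M_{1,1}$ if $g=1$) in $X_g$. It is a projective scheme \cite{DelG}, and we denote by $\ov C_g\to\ov X_g$ its stable curve.

For $g\ge2$ let $\wt\M_g\to\ov\M_g$ be the stack obtained by extracting an $N$-th root of each branch of the divisor $\delta_0$ of curves with a non separating node \cite{Chi}. By Abhyankar's lemma $X_g$ extends to a finite \'etale cover $\wt X_g\to\wt\M_g$. Thus $\wt X_g$ is smooth and proper over $W$, with relative normal crossing boundary. Its coarse space is $\ov X_g$ and its stabilizers are killed by $N$. The aim of this section is the following result.

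\begin{theorem}\label{levelthm}\leavevmode
\begin{enumerate}
\item If $g\ge3$, then $H^2(\ov X_{g,\C})$ is spanned by $\lambda$ and the boundary divisors.
\item If $g\ge2$ and $p>0$, then $\Pic\ov X_{g,k}$ and $\Pic\wt X_{g,k}$ have no $p$-torsion.
\end{enumerate}
\end{theorem}

For $g\ge5$, part (1) also follows from \cite{Put}.

We first describe the boundary over $\C$. Let $\Mod[N]$ be the level $N$ mapping class group. A set $\sigma$ of disjoint loops determines an open stratum $\Delta_\sigma^\circ$ of $\ov X_{g,\C}$, which depends only on the $\Mod[N]$-orbit of $\sigma$. Let $\Delta_\sigma$ be the normalization of its closure. It is a finite cover of a product of moduli spaces of stable pointed curves, and each $c\in\sigma$ gives two cotangent classes $\psi_c^\pm$ on it.

An invariant $\Q$-valued function $b$ on loops defines a $\Q$-divisor $\delta(b)$ with local equation $\prod t_c^{b(c)}$, where $t_c$ is the parameter on $\ov\M_g$ which smooths the node $c$. Every boundary $\Q$-divisor has this form. We use the same notation on $\Delta_\sigma$, for functions on the loops which are disjoint from $\sigma$ and not in $\sigma$. Then
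\begin{equation}\label{restr}
\delta(b)_{|\Delta_\sigma}=\delta(b)-\sum_{c\in\sigma}b(c)(\psi_c^++\psi_c^-).
\end{equation}

For $g\ge3$ let $\cS\to X_{g-1}$ be the family of the surfaces $S$ of \ref{surface}. For $g=2$ we use the same definition with $y$ equal to the origin, so that $\cS\to X_1$ is the universal elliptic curve and the $C_\eta$ are its $N$-torsion sections.

\begin{lemma}\label{strata}
If the loop $s$ separates $\Sigma$ in pieces of genus $i$ and $g-i$, then $\Delta_s=\ov C_i\times\ov C_{g-i}$, where a factor $\ov C_1$ is to be replaced by $\ov X_1$.

If $c$ is non separating, then $\cS$ is a dense open subset of $\Delta_c$, the level structures of $X_{g-1}$ being modelled on $c^\perp/c$. The closures of the divisors $C_\eta$ are the strata $\Delta_{c,s}$, where $s$ bounds a one-holed torus containing $c$.
\end{lemma}
\begin{proof}
By normality it suffices to identify the open strata as covering spaces. For $s$ this is clear, because $H$ is the direct sum of the homology groups of the two pieces.

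An element of $\Sp(H/NH)$ which fixes $c$ and acts trivially modulo $c$ is a power of $T_c$. So $\pi_1(\Delta_c^\circ)$ is the subgroup of $\pi_1(\M_{g-1,2})$ acting trivially on $(H/c)\otimes\Z/N=H_1(C,\{x,y\};\Z/N)$. By Abel's theorem, the classes with boundary $x-y$ in this group correspond to the $N$-th roots of $\cO(x-y)$. Hence $\Delta^\circ_c$ is the locus $x\ne y$ in $\cS$. When $x$ and $y$ collide, a loop $s$ as in the statement is pinched.
\end{proof}

\begin{remark}\label{strataW}
The maps to $\ov X_{g,\C}$ given by \ref{strata} lift clutching maps to $\ov\M_g$ which are defined over $W$. Their sources are normal and flat over $W$, and $\ov X_g\to\ov\M_g$ is finite. So the maps, and the compatibilities between them, are defined over a finite extension of $W$ and can be reduced to $k$. By \ref{spec}, each component of the preimage of $\delta_0$ in $\ov X_{g,k}$ is dominated by one of the resulting maps from $\cS_k$. This map is generically \'etale onto the component, because $\cS_k\to\delta_0$ is generically \'etale.
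\end{remark}

\begin{lemma}\label{H1V}
Let $g\ge2$ and let $V$ be the local system with fiber $H^1(C)$ on $X_{g,\C}$. Then $H^1(X_{g,\C},V)=0$.
\end{lemma}
\begin{proof}
For $g\ge3$ this is in \cite[\S5]{Hai}. Let $A_g$ be the moduli space of principally polarized abelian varieties with level $N$ structure. Then $X_2$ is the complement in $A_2$ of a smooth divisor $Z$ whose components are copies of $X_1\times X_1$. We have $H^0(Z,V)=0$, and $H^1(A_2,V)=0$ by \cite[\S16]{BMS}. Now use the Gysin sequence.
\end{proof}

\subsection{Genus three case.}
In this subsection and in the next one we work over $\C$.

\begin{proof}[Proof of Theorem \ref{levelthm}, (1) for $g=3$]
We must show that the image of $H^2(\ov X_3)\to H^2(X_3)$ is $\Q\lambda$. Let $\iota$ be the involution which changes the sign of the level structure. By Torelli's theorem $X_3/\iota$ is an open subset of $A_3$ whose complement has codimension two. Borel's theorem, in the range given in \cite{Tsh}, says that $H^2(A_3)=\Q\lambda$. So it remains to prove that an anti-invariant class $x\in H^2(\ov X_3,\C)$ vanishes on $X_3$.

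Let $\ov{\mathcal H}\subset\ov\M_3$ be the hyperelliptic divisor. Its preimage in $\ov X_3$ is fixed pointwise by $\iota$, so $x$ vanishes on it.

The class $x$ also vanishes on $\Delta_s=\ov X_1\times\ov C_2$ for every separating $s$. Indeed $\iota$ acts trivially on the first factor and by the hyperelliptic involution on the second. The anti-invariant parts of $H^1$ and $H^2$ of the universal curve over $X_2$ are $H^0(X_2,V)$ and $H^1(X_2,V)$, and both vanish by \ref{H1V}. Every boundary divisor of $\ov C_2$ is invariant. So $\ov C_2$ has no anti-invariant cohomology in degree at most $2$.

Next we claim that $\lambda^4$ is represented on $\ov\M_3$ by a cycle supported on $\ov{\mathcal H}\cup\delta_1$. Since $9\lambda=\ov{\mathcal H}+\delta_0+3\delta_1$ \cite[3.H]{HM}, it is enough to consider $\lambda^3\delta_0$. This is a multiple of the image of any fiber of $\ov\M_{2,2}\to\ov\M_2$. Take the fiber over a union of two elliptic curves. If the two marked points lie on the same component, gluing them gives a curve in $\delta_1$. Otherwise it gives two elliptic curves meeting twice, and such a curve lies in $\ov{\mathcal H}$. This proves the claim, and therefore $x\lambda^4=0$.

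A multiple of $\lambda$ is base point free and defines a map which is quasi-finite on $X_3$. Let $Y\subset\ov X_3$ be the intersection of four general members of its linear system, and let $Y'$ be a resolution of the surface $Y$. We may assume that $x$ is of type $(2,0)$, or real of type $(1,1)$. On $Y'$ we have $x\bar x=x\lambda=0$ and $\lambda^2>0$. So $x_{|Y'}=0$ by the Hodge--Riemann relations and the Hodge index theorem. Finally $H^2(X_3)\to H^2(X_3\cap Y)$ is injective by the Lefschetz theorem for quasi-finite maps \cite[II.1.2]{GM}. Hence $x_{|X_3}=0$.
\end{proof}

\subsection{Higher genus case.}

\begin{lemma}\label{inj}
For $g\ge3$ the map $H^2(\ov X_g)\to\prod_cH^2(\Delta_c)$, with $c$ non separating, is injective.
\end{lemma}
\begin{proof}
By Harer's computation of the virtual cohomological dimension \cite{Har} and Poincar\'e duality, a finite \'etale cover of $\prod_v\M_{g_v,r_v}$ has no compactly supported cohomology in degree less than $\sum_{g_v>0}(2g_v-1)$. For a stratum of compact type this sum is at least $g$. So $H^2_c$ of the locus of compact type vanishes, and $H^2(\ov X_g)$ injects into the cohomology of the preimage of $\delta_0$. By \cite[8.2.7]{DelH} the map stays injective after normalizing this preimage.
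\end{proof}

\begin{proof}[Proof of Theorem \ref{levelthm}, (1) for $g\ge4$]
We use induction on $g$. Let $x\in H^2(\ov X_g)$ and let $c$ be non separating. By \ref{surface}, after subtracting from $x_{|\Delta_c}$ a combination of $\psi_c^\pm$ and of the divisors $C_\eta$, we get a class which vanishes on the fibers of $\cS\to X_{g-1}$. By \ref{surface}, \ref{H1V} and the Leray spectral sequence, its restriction to $\cS$ comes from a class on $X_{g-1}$. By strictness for the weight filtration this class can be taken of weight $2$, so it extends to $\ov X_{g-1}$ and is a multiple of $\lambda$ on $X_{g-1}$. Thus
\[
x_{|\Delta_c}=l_c\lambda+a_c^+\psi_c^++a_c^-\psi_c^-+\delta(b_c).
\]
We choose these expressions equivariantly for $\Mod[N]$.

If $c$ and $c'$ are distinct, disjoint and non separating, then by (\ref{restr}) we have on $\Delta^\circ_{c,c'}$
\begin{equation}\label{compare}
(l_c-l_{c'})\lambda+\sum_\pm\bigl(a_c^\pm+b_{c'}(c)\bigr)\psi_c^\pm-\sum_\pm\bigl(a_{c'}^\pm+b_c(c')\bigr)\psi_{c'}^\pm=0 .
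\end{equation}
On $\M_{j,r}$ with $j\ge2$ the cotangent classes are independent modulo $\lambda$ \cite[Theorem 2.2]{AC}. Choosing $c'$ so that $c\cup c'$ does not separate, we get $a_c^+=a_c^-$. After adding $\delta(a)$ to $x$, where $a(c)=a_c^+$, we may assume that all the $a_c^\pm$ are zero. For any $c'$ as above, some component of $\Sigma-(c\cup c')$ has genus at least $2$ and is adjacent to both loops. So (\ref{compare}) gives $b_c(c')=0$. That is, $b_c$ is supported on separating loops.

Let $s$ be separating and choose a side of genus $i\ge2$. Moving the node along this side gives curves $F\subset\Delta_s$, namely the fibers of $\ov C_i\to\ov X_i$, and they are all homologous. If $c$ is non separating and disjoint from $s$, we can choose $F$ irreducible and so that $c$ and $s$ are the only loops pinched at its general point. Then the normalization of $F$ maps to $\Delta_c$, we have $\lambda\cdot F=0$, and $s$ is the only separating loop pinched anywhere on $F$. Hence
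\[
x\cdot F=-(2i-2)\,b_c(s).
\]
So $b(s)=b_c(s)$ does not depend on $c$. After subtracting $\delta(b)$ we have $x_{|\Delta_c}=l_c\lambda$ for all $c$. Now $\lambda\ne0$ on $\Delta_{c,c'}$, and the graph of non separating loops is connected. So $l_c$ is a constant $l$, and $x=l\lambda$ by \ref{inj}.
\end{proof}

\subsection{Positive characteristic.}
In this subsection $p>0$ and we work over $k$.

\begin{lemma}\label{normal}
Let $g\ge2$ and let $D\subset\wt X_g$ be the reduced preimage of $\delta_0$. Then $H^0(D,\cO_D(-rD))=0$ for $r\ge1$.
\end{lemma}
\begin{proof}
Put $j=g-1$. The pullback of $\delta_0$ is $ND$. So a non zero section would make a positive multiple of $-\delta_0$ effective on a finite cover of $\ov\M_{j,2}$. As in \cite{Pan}, we test this against powers of $\psi_1$, which is nef in every characteristic \cite{Kee}. On $\ov\M_{j,2}$ the class $\delta_0$ pulls back to $\delta_{\rm irr}-\psi_1-\psi_2$ plus an effective divisor. Let
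\[
I_j=\int_{\ov\M_{j,1}}\psi_1^{3j-2}=\frac1{24^j\,j!}
\]
(see \cite{Kon}; intersection numbers do not depend on $p$), and let $I_0=1$. By the string and dilaton equations, the products of $\psi_1^{3j-2}$ with $\psi_1$, $\psi_2$ and $\delta_{\rm irr}$ on $\ov\M_{j,2}$ are $I_j$, $(2j-1)I_j$ and $\frac12I_{j-1}=12jI_j$. Thus $\psi_1^{3j-2}\delta_0\ge10jI_j>0$, a contradiction.
\end{proof}

\begin{lemma}\label{nosection}
For $g\ge1$ the universal Jacobian $J\to X_g$ has no non zero $p$-torsion section.
\end{lemma}
\begin{proof}
Take a curve over $k((t))$ with a regular stable model whose special fiber is irreducible with $g$ nodes. Over $K=k((t^{1/N}))$ it acquires a level structure. Its Jacobian is ordinary, and by uniformization $J(K)$ is an extension of $(\Z/N)^g$ by $(\cO_K^*)^g$. Hence $J(K)[p]=0$. So a $p$-torsion section vanishes at a point of the ordinary locus. This locus is connected, so the image of the section in the \'etale quotient of $J[p]$ vanishes on all of it. As $X_g$ is integral, the section is zero.
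\end{proof}

\begin{proof}[Proof of Theorem \ref{levelthm}, (2)]
Since $N$ is prime to $p$, the two groups have the same $p$-torsion. Let $L\in\Pic\ov X_g$ be killed by $p$, and consider the forms of \ref{forms}. By \ref{lef}, \ref{normal} and \ref{strataW}, it suffices to show that $\omega_\cS=0$ for the map $\cS\to\ov X_g$ attached to each non separating loop $c$.

We first check that $L$ is trivial on the fibers of $\cS\to X_{g-1}$. For $g=2$ this is \ref{nosection}. Let $g\ge3$. On a smooth proper variety the $p$-torsion sheaves correspond to the closed $1$-forms fixed by the Cartier operator. So by \ref{surface} the restriction of $L$ to a geometric fiber $S$ is $q^*L_0$, with $L_0$ a $p$-torsion sheaf on $C\times C$. The norm of $L$ along $q$ defines a $p$-torsion section of $J\times J$ over $X_{g-1}$ with value $\deg(q)L_0$. Hence $L_0=0$ by \ref{nosection}. It follows that $\omega_\cS$ is the pullback of a form $\omega_c$ on $X_{g-1}$. We prove that $\omega_c=0$ by induction on $g$.

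Let $g=2$. Then $\omega_c$ is a form on the modular curve with level structures modelled on $c^\perp/c$, and it depends only on the homology class of $c$. If two classes have intersection number $\pm1$, they are represented by loops $c,c'$ meeting once. These fill a one-holed torus with boundary $s$. On $\Delta_s=\ov X_1\times\ov X_1$ our form is a sum $\omega'+\omega''$ of regular forms on the factors, and $c,c'$ give two cusps of the first factor. By \ref{strata} we get $\omega_c=\omega''=\omega_{c'}$ under the identifications
\[
c^\perp/c\simeq\{c,c'\}^\perp\simeq c'^\perp/c' .
\]
Apply this along the sequence $a_2,\ b_2,\ a_2+b_2+v,\ a_2$, where $v\in\Z a_1+\Z b_1$. A vector $u\in\Z a_1+\Z b_1$, with $\mu=\langle u,v\rangle$, is transported as
\[
u\longmapsto u+\mu b_2\longmapsto u-\mu a_2-\mu v\longmapsto u-\mu v .
\]
So $\omega_{a_2}$ is invariant under all transvections, hence under $\mathrm{SL}_2(\Z/N)$. Being regular on $\ov X_1$, it descends to a cusp form of weight $2$ and level one. Its sixth power divided by the discriminant is a regular function on $\ov\M_{1,1}$ which vanishes at the cusp. Thus $\omega_{a_2}=0$. The symplectic basis was arbitrary, so all the $\omega_c$ vanish.

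Let $g\ge3$. The divisor $C_0\subset\cS$ is the universal curve over $X_{g-1}$, and by \ref{strata} its map to $\ov X_g$ extends to $\ov C_{g-1}$. There $L$ has degree zero on every component of every fiber, and it is trivial on the smooth fibers. The relative $\Pic^0$ of a stable curve is separated, so $L$ comes from $\ov X_{g-1}$ and is trivial by induction. Thus the pullback of $\omega_c$ to $C_0$ vanishes, and $\omega_c=0$.
\end{proof}

\section{\'Etale covers and their Picard groups.}\label{etale}

In this section $g\ge3$, $d=0$ and $p\nmid n$. We write $\B$ for $\B_{h,g,n}$. By \cite[Proposition 4.4]{PTT} it is the stack of curves with an invertible sheaf $L$ of exact order $n$ and an isomorphism $L^n\simeq\cO$. We also allow $n=1$, in which case $\B=\M_g$.

\begin{definit}\label{eps}
Let $g=3$ and let $n$ be even. The point $\eta=L^{n/2}$ has order two in the Jacobian, and $\eta^\perp/\eta$ is a symplectic local system of rank $4$ over $\F_2$. The sign character of $\Sp_4(\F_2)\simeq S_6$, which is $-1$ on transvections, gives a $\mu_2$-torsor over $\B$. We denote by $\epsilon$ the associated invertible sheaf.
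\end{definit}

Let $G$ be the abstract group with the generators and relations of Theorem \ref{main}, (1). By (\ref{taut}) these relations hold in $\Pic\B$, already over $\Z[1/n]$. The matrix of the relations between $\alpha$ and $\beta$ has determinant $\pm n^2$. The greatest common divisor of its entries is $n$ if $n$ is odd and $n/2$ if $n$ is even. So $G=\Z\lambda\oplus G_{\rm tors}$ has the structure stated in Theorem \ref{main}.

\begin{theorem}\label{etalethm}
Over any field with $p\nmid n$ the map $G\to\Pic\B$ is an isomorphism.
\end{theorem}

The boundary of the Satake compactification of $\M_g$ has codimension at least two. Hence the regular functions on $\M_g$ and on $\B$ are constant, and $\Pic\B_k\to\Pic\B_{\bar k}$ is injective. We may therefore assume that $k$ is algebraically closed.

Choose the level $N$ of Section \ref{level} divisible by $n$. The stack $\B$ is a $\mu_n$-gerbe over the stack $\cR$ of curves with a point of order $n$ in the Jacobian. By \cite{Chi}, $\cR$ extends to a finite \'etale cover $\wt\cR\to\wt\M_g$, which is a quotient of $\wt X_g$, and $\B$ extends to a $\mu_n$-gerbe $\wt\B\to\wt\cR$. In particular \ref{spec} applies to $\B$.

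\subsection{The complex case.}
In this subsection $k=\C$ and $n\ge2$. Let $P\subset\Sp(H)$ be the stabilizer of $a_1$ modulo $n$, and let $P_0\subset P$ be the stabilizer of $a_1$. Let $H'$ be the orthogonal complement of $a_1,b_1$. Fix a base point $*$ on the loop $a_1$, and let $\Sigma'$ be the complement of an annulus around this loop. The mapping class group of $\Sigma'$ maps onto $P_0$. Since $\Sigma'$ has genus at least $2$, it is generated by the conjugates of $T_{a_2}$.

\begin{lemma}\label{Pab}
The group $P^\ab$ is generated by $t=[T_{a_2}]$ and $w=[T_{b_1}^n]$, and $nw=n^2t=0$.
\end{lemma}
\begin{proof}
For $x,y\in H$ with $\langle x,y\rangle=0$ put
\[
T_x(u)=u+\langle u,x\rangle x,\qquad E_{x,y}(u)=u+\langle u,x\rangle y+\langle u,y\rangle x,
\]
so that $T_{x+y}=T_xT_yE_{x,y}$.

We show that $P_0$ and $T_{b_1}^n$ generate $P$. It is enough to move to $a_1$ any primitive vector $xa_1+nyb_1+nu$ with $x\equiv1\bmod n$ and $u\in H'$. The elements $T_{b_1}^{\pm n}$ and $E_{a_1,v}$, for $v\in H'$, act by
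\[
(x,y,u)\mapsto(x,y\pm x,u),\qquad(x,y,u)\mapsto(x+n\langle u,v\rangle,y,u-yv).
\]
First make $y\neq0$. Then, by primitivity, we can make $x$ prime to $y$. When $x$ and $y$ are coprime, write $u=ju_0$ with $u_0$ primitive. Taking $v\in\Z u_0$ we can change $j$ by multiples of $y$ and of $x+y$, hence arbitrarily, while keeping $x$ and $y$. So we can arrange successively $j=1$, then $x=1$, then $u=0$, and finally $y=0$.

Let $x$ be $a_1$ or $nb_1$. The elements $E_{x,y}\in P$ with $y\in H'$ primitive are all conjugate, and $E_{x,a_2+a_3}=E_{x,a_2}E_{x,a_3}$. So they vanish in $P^\ab$. Now
\[
T_{nb_1+a_2}=T_{b_1}^{n^2}T_{a_2}E_{nb_1,a_2},\qquad T_{a_1+na_2}=T_{a_1}T_{a_2}^{n^2}E_{a_1,a_2}^n .
\]
The first is conjugate to $T_{a_2}$ by $E_{nb_1,b_2}$, and the second to $T_{a_1}$ by $E_{nb_1,a_2}$. The relations follow.
\end{proof}

\begin{prop}\label{upper}
The group $H_1(\B,\Z)$ has order at most $|G_{\rm tors}|$, and $\lambda$ takes the value $1$ on some class in $H_2(\B,\Z)$.
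\end{prop}
\begin{proof}
Let $\Gamma$ be the preimage of $P$ in the mapping class group of $(\Sigma,*)$. A $\mu_n$-torsor $D\to C$ with a point of $D$ is the same as a pointed curve with a homomorphism $\pi_1(C)\to\mu_n$. So the universal genus $h$ curve over $\B$ is a $K(\Gamma,1)$, and $\Gamma$ maps onto $\pi_1(\B)$. It suffices to prove the two claims for $\Gamma$.

Let $\wt\Gamma$ be the pullback to $\Gamma$ of the universal cover of $\Sp_{2g}(\mathbb R)$. It is the central extension by $\Z$ with class $\pm\lambda$. Let $A=\wt\Gamma^\ab$ and let $z\in A$ be the class of the central generator. In view of the exact sequence
\[
H_2(\Gamma,\Z)\xrightarrow{\ \lambda\ }\Z\xrightarrow{\ z\ }A\longrightarrow\Gamma^\ab\longrightarrow0,
\]
the second claim means that $z=0$.

We lift the Torelli group $\mathcal I\subset\Gamma$ to $\wt\Gamma$ by constant paths, and a twist $T_c$ by the one-parameter group of transvections along $c$. These lifts are compatible with conjugation. They satisfy the lantern relations, because the seven transvections involved lie in one vector subgroup of $\Sp_{2g}(\mathbb R)$. Let $t\in A$ be the common class of the twists about non separating loops of $\Sigma'$.

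We use the following results of Johnson \cite{Joh}. The quotient of $\mathcal I$ by the subgroup generated by separating twists is $\Lambda^3H$, equivariantly. This quotient map and the Birman--Craggs homomorphisms are jointly injective on $\mathcal I^\ab$. If $s$ bounds a subsurface not containing $*$, with homology $U\subset H/2H$, then the Birman--Craggs invariants of $T_s$ are the Arf invariants of the restrictions to $U$ of the quadratic forms on $H/2H$.

Consequently the class $\sigma(U)\in A$ of $T_s$ depends only on $U$, is killed by $2$, and is additive in orthogonal sums. It vanishes for $U=H/2H$, as the twist around $*$ is trivial. By invariance under $P_0$ it takes at most three values on planes: $\sigma_0$ if $a_1\in U^\perp$, $\sigma_1$ if $a_1\in U$, and $\sigma_2$ otherwise. Decompose $H/2H$ in $g$ orthogonal planes so that $a_1$ has one, two or three non zero components. We get
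\begin{equation}\label{arf}
\sigma_1+(g-1)\sigma_0=2\sigma_2+(g-2)\sigma_0=3\sigma_2+(g-3)\sigma_0=0 .
\end{equation}

Take a two-holed torus in $\Sigma'$ with connected complement, and cut it along a non separating loop. The lantern relation of the resulting four-holed sphere reads $4t=2t+\sigma_0$. If $g\ge4$, a lantern in $\Sigma'$ with seven non separating loops gives $t=0$, and so $\sigma_0=0$. If $g=3$, then $\sigma_0=0$ by (\ref{arf}), and so $2t=0$. In both cases (\ref{arf}) shows that all separating twists vanish in $A$.

In the universal cover of $\mathrm{SL}_2(\mathbb R)$ the element $(T_{a_2}T_{b_2})^6$ generates the fundamental group \cite[\S10]{Mil}. Thus the two-chain relation gives $\pm z=12t-\sigma_0=0$, which proves the second claim.

We now have an exact sequence $(\Lambda^3H)_P\to\Gamma^\ab\to P^\ab\to0$. In the coinvariants, a basis element in which some index $i\ge2$ occurs exactly once is killed by $T_{a_i}$ or $T_{b_i}$. The other basis elements are equivalent to $a_1\wedge a_2\wedge b_2$ or $b_1\wedge a_2\wedge b_2$. The element $T_{a_1}$ kills the first, and $T_{b_1}^n$ kills $n$ times the second. So $(\Lambda^3H)_P$ has order at most $n$. By \ref{Pab} and the relations found for $t$, the order of $P^\ab$ is at most $2n$, and at most $n$ if $g\ge4$ or $n$ is odd.
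\end{proof}

\begin{prop}\label{lower}
The map $G_{\rm tors}\to\Pic\B$ is injective.
\end{prop}
\begin{proof}
Let $M\in\Pic\B$ be killed by $r$. A trivialization $\tau$ of $M^r$ is unique up to a constant. Given a point $\Spec\C((t))\to\B$ and a basis $m$ of the fiber of $M$, put $\res M=\frac1r\operatorname{ord}_t(\tau/m^r)\in\Q/\Z$. This is a homomorphism on the torsion subgroup of $\Pic\B$.

Suppose that the point comes from a regular semistable curve over $\C[[t]]$ with a sheaf $L$ such that $L^n\simeq\cO(V)$, where $V$ is a vertical divisor. By (\ref{taut}) we have $2n^2\alpha=\langle L^n,L^n\otimes\omega^{-n}\rangle$ and $2n^2\beta=\langle L^n,L^n\otimes\omega^n\rangle$. The trivializations induced by the section of $L^n$ have orders $V\cdot(V\mp n\omega)$. Hence
\[
\res(i\alpha+j\beta)=\frac{(i+j)V^2+n(j-i)\,V\cdot\omega}{2n^2}.
\]

Take as special fiber a cycle of smooth curves $Y_0,\dots,Y_{n-1}$, where $Y_1$ has genus $\gamma\in\{0,1\}$, $Y_0$ has genus $g-1-\gamma$, and the others are rational. Let $V=\sum rY_r$. Its degrees are $n$ on $Y_0$, $-n$ on $Y_{n-1}$ and $0$ elsewhere, so $\cO(V)$ has an $n$-th root $L$. If $L^a$ is trivial on the generic fiber, then $aV$ is congruent modulo $n$ to a multiple of the special fiber, and so $n\mid a$. Thus we get a point of $\B$. Since $V^2=-n(n-1)$ and $V\cdot\omega=2\gamma$, a relation $i\alpha+j\beta=0$ in $\Pic\B$ implies
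\[
i\equiv j\pmod n,\qquad(n-1)(i+j)\equiv0\pmod{2n}.
\]
These conditions define a sublattice of index $n^2$ in $\Z^2$. So $\alpha$ and $\beta$ satisfy no further relation.

Let $g=3$ and let $n$ be even. Take a special fiber which is irreducible with one node, $V=0$, and $L$ of order $n$ on its normalization. Then $\res\alpha=\res\beta=0$. The vanishing cycle lies in $\eta^\perp$ and differs from $0$ and $\eta$ modulo $2$. So the monodromy on $\eta^\perp/\eta$ is a transvection, and $\res\epsilon=\frac12$. Hence $\epsilon$ is not a combination of $\alpha$ and $\beta$.
\end{proof}

\subsection{Arbitrary characteristic.}
We return to any algebraically closed $k$ and any $n\ge1$.

\begin{lemma}\label{rank}
The group $\Pic\B_k$ is finitely generated of rank at most one.
\end{lemma}
\begin{proof}
We have $H^1(\B_\C)=0$, by \ref{upper} if $n\ge2$ and by perfectness of the mapping class group if $n=1$. Let $\ell\ne p$ be a prime. By \ref{spec} we get $H^1(\wt\B_k,\Q_\ell)=0$. So the Picard variety of the smooth proper stack $\wt\B_k$ is zero, and $\Pic\wt\B_k$ is finitely generated (see \cite[\S3]{FVb}). By Kummer theory $\Pic\wt\B_k\otimes\Q_\ell$ embeds in $H^2(\wt\B_k,\Q_\ell)$. This space is spanned by $\lambda$ and the boundary divisors, by \ref{levelthm}, (1) and \ref{spec}.
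\end{proof}

\begin{prop}\label{sat}
Let $p>0$ and $M\in\Pic\B_k$. If $pM\in\Z\lambda$, then $M\in\Z\lambda$.
\end{prop}
\begin{proof}
The group $\mu_n$ acts trivially on $pM$, hence on $M$. So $M$ descends to $\cR_k$, and we extend it to $\wt\cR_k$. There
\[
pM=l\lambda+\delta(b),
\]
where $l\in\Z$ and $b$ is a function on loops with values in $\frac1N\Z$, invariant under the mapping classes with image in $P$. We will show that $b\equiv0$ and $l\equiv0$ modulo $p$. Then $M-(l/p)\lambda-\delta(b/p)$ is a $p$-torsion sheaf on $\wt\cR_k$. Its form vanishes on the \'etale cover $\wt X_{g,k}$ by \ref{levelthm}, (2). So the sheaf is trivial by \ref{forms}, and we are done.

Let $\ov\cR$ be the normalization of $\ov\M_g$ in $\cR$. The sheaf $NM$ descends to $\ov\cR_k$. Consider a map $\PP^1_W\to\ov\M_g$ and a complex curve $F$, finite over $\PP^1_\C$, with a lift to $\ov\cR_\C$. The class $l\lambda+\delta(b)$ is defined over $W$. Specializing the image of $F$ in the projective scheme $\PP^1_W\times_{\ov\M_g}\ov\cR$, we get
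\begin{equation}\label{test}
(l\lambda+\delta(b))\cdot F\equiv0\pmod p .
\end{equation}

Take a four-holed sphere in $\Sigma$ with boundary loops $c_1,\dots,c_4$, such that all its interior loops are non separating in $\Sigma$. Up to sign these fall in three homology classes $x_1,x_2,x_3$, and $b$ is constant on each class because it is invariant under the Torelli group. Pinching the $c_i$ and a pants decomposition of the complement gives a map $\ov\M_{0,4}\to\ov\M_g$, and a stratum $F\subset\ov X_{g,\C}$ above it. The twists about interior loops act on $H/NH$ through an abelian group killed by $N$. So the degree of $F\to\ov\M_{0,4}$ is prime to $p$. Since $\lambda\cdot F=0$, formulas (\ref{restr}) and (\ref{test}) give
\begin{equation}\label{lantern}
b(c_1)+b(c_2)+b(c_3)+b(c_4)\equiv b(x_1)+b(x_2)+b(x_3).
\end{equation}

Let $u,v,w$ be a basis of an isotropic direct summand of $H$. There is such a sphere with boundary classes $u,v,w,-u-v-w$. Put $B(u,w)=b(u+w)-b(u)-b(w)$. Then (\ref{lantern}) says that $B(u+v,w)\equiv B(u,w)+B(v,w)$. By iteration,
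\[
B(u+nv,w)\equiv B(u,w)+nB(v,w).
\]
Some symplectic matrix congruent to $1$ modulo $n$ fixes $w$ and maps $u$ to $u+nv$. So $B(u+nv,w)=B(u,w)$, and $B(v,w)\equiv0$. In the same way $b(v)=b(v+nw)\equiv b(v)+nb(w)$. Hence $b\equiv0$ on non separating loops. A separating loop $s$ has a side of genus at least $2$, so it bounds a sphere as above together with three non separating loops. Thus $b(s)\equiv0$ as well.

Finally, a general Weierstrass equation with coefficients $a_i\in H^0(\PP^1_W,\cO(i))$ defines a map $\PP^1_W\to\ov\M_{1,1}$ with $\deg\lambda=1$, since cuspidal equations have codimension two in every characteristic. Attach this family to a fixed smooth curve of genus $g-1$. A point of order $n$ in the Jacobian of the fixed curve lifts the family to $\ov\cR$, and (\ref{test}) gives $l\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{etalethm}]
Let $k=\C$. For $n=1$ this is the theorem of Harer and Arbarello--Cornalba that $\Pic\M_g=\Z\lambda$ (see \cite[Theorem B]{FVb}). Let $n\ge2$. Since units are constant, Kummer theory identifies the torsion of $\Pic\B$ with the dual of $H_1(\B,\Z)$. So it equals $G_{\rm tors}$ by \ref{upper} and \ref{lower}. By \ref{rank} and \ref{upper} the quotient by the torsion is freely generated by $\lambda$.

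Now let $k$ be any algebraically closed field, and let $m$ be prime to $p$. By the complex case and \ref{spec}, the group $G/mG$ embeds in $H^2(\B_k,\mu_m)$, and $(\Pic\B_k)[m]=H^1(\B_k,\mu_m)$ has the same order as $G[m]$. By \ref{rank},
\[
|\Pic\B_k/m\Pic\B_k|\le m\,|G[m]|=|G/mG| .
\]
So $G\to\Pic\B_k$ is bijective modulo every such $m$. This settles the case $p=0$. If $p>0$, then $G$ has no $p$-torsion, so the map is injective and its cokernel is a finite $p$-group. Suppose that $pM\in G$. After changing $M$ by an element of $G_{\rm tors}$ we have $pM\in\Z\lambda$, and then $M\in G$ by \ref{sat}. So the cokernel is zero.
\end{proof}

\section{Ramified covers and their discriminant loci.}\label{ram}

In this section $k$ is any field with $p\nmid n$, and $d>0$. Put $m=nd$. Let $\cU$ be the stack of triples $(C,L,s)$, where $(C,L)\in\jac_{d,g}$ and $s$ is a section of $L^n$ which is non zero on every fiber. Let $\cZ\subset\cU$ be the reduced divisor where $s$ has a multiple zero. By \cite[Propositions 3.4, 3.7, 4.4]{PTT}, the stack $\cU$ is smooth over the $m$-th symmetric product of the universal curve, and $\B_{h,g,n}=\cU-\cZ$.

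\begin{theorem}\label{ramthm}\leavevmode
\begin{enumerate}
\item The class of $\cZ$ in $\Pic\cU$ is $e\rho$.
\item If $g\ge1$ and $m\ge3$, then $\cZ$ is irreducible and $\Pic\cU=\Pic\jac_{d,g}$.
\item If $g\ge2$ and $m=2$, then $\cZ$ has two components $\cZ_0,\cZ_1$, and $\Pic\cU=\Pic\jac_{d,g}\oplus\Z\cZ_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ramthm}, (1)]
Let $E$ be the divisor of $s$. By (\ref{taut}) we have $(\det\pi_*\cO_E)^{-1}=\rho$, so the discriminant is a section of $2\rho$. At a general point of the diagonal of the symmetric product, the ramified part of $E$ has equation $y^2+by+c$, where $b,c$ are part of a system of \'etale coordinates. The discriminant is $b^2-4c$ up to a unit, and it is reduced if $p\ne2$. If $p=2$, the determinant of $\pi_*\cO_E\to\bigoplus_i\cO_{x_i}$ on the ordered product is symmetric. It descends to a section of $\rho$ with local equation $b$.
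\end{proof}

Let $C$ be a curve of genus $g\ge1$ with a point $x$, over a field $K\supset k$ or over a $k$-scheme, and let $J$ be its Jacobian. For $r\ge1$ let $Q_r\to\Sym^rC$ be the pullback of $[n]\colon J\to J$ along $E\mapsto\cO(E-rx)$. Adding $x$ embeds $Q_{r-1}$ in $Q_r$ as a smooth ample divisor. We denote its class by $\xi$; this is compatible with restriction.

\begin{lemma}\label{Qr}
Over $K$ the variety $Q_r$ is geometrically connected, and $H^i(Q_r,\cO(-j\xi))=0$ for $i<r$ and $j>0$. The map $\Pic J\oplus\Z\xi\to\Pic Q_r$ is bijective for $r\ge3$ and injective for $r=2$.
\end{lemma}
\begin{proof}
For the first sentence we may assume $K$ algebraically closed. For $M\in\Pic C$ let $M^{(r)}$ be the descent of $M^{\boxtimes r}$ to $\Sym^rC$. The direct image of $\cO(-j\xi)$ on $\Sym^rC$ is $\bigoplus_{\eta\in J[n]}\eta(-jx)^{(r)}$. For $j=0$ this gives connectedness.

Let $\deg M<0$ and choose a finite map $f\colon C\to\PP^1$. Then $f_*M=\bigoplus_\nu\cO(a_\nu)$ with all $a_\nu<0$. Taking invariants in $(f_*M)^{\boxtimes r}$ we find
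\[
H^*(\Sym^rC,M^{(r)})=\bigoplus_{\sum r_\nu=r}\ \bigotimes_\nu H^*(\PP^{r_\nu},\cO(a_\nu)),
\]
which is concentrated in degree $r$. This proves the vanishing.

For large $r$ the map $Q_r\to J$ is a projective bundle with $\cO(1)=\xi$, and the last claim is clear. For the other values we use the Grothendieck--Lefschetz theorem \cite[XII.3.6]{SGA2}. For a smooth ample divisor $Y$ in a smooth projective variety, it says that restriction of Picard groups is injective if $\dim Y\ge2$ and $H^1(\cO_Y(-jY))=0$ for $j>0$. It is bijective if moreover $\dim Y\ge3$ and $H^2(\cO_Y(-jY))=0$ for $j>0$.
\end{proof}

\begin{lemma}\label{Q2}
Let $n=2$ and $g\ge2$, and let $\theta$ be the theta divisor of $J$. If the numerical class of $M\in\Pic Q_2$ lies in $\Q\theta+\Q\xi$, then $M\in\Pic J\oplus\Z\xi$.
\end{lemma}
\begin{proof}
By \ref{Qr} the map of Picard schemes from $\Pic^0_J$ to $\Pic_{Q_2}$ is injective on geometric points and on tangent spaces, so it is a closed immersion. Since $\theta$ and $\xi$ are defined over $K$, we may assume $K$ algebraically closed. It is enough to show, for every prime $\ell$, that the $\ell$-torsion of $\Pic Q_2$ comes from $J$ and that $\theta,\xi$ are independent modulo $\ell$. Indeed, then $\Pic^0Q_2=\Pic^0J$, the group $\NS Q_2$ is torsion free, and $\Z\theta+\Z\xi$ is saturated in it.

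For $\ell\ne p$ both facts follow from the weak Lefschetz theorem with coefficients $\mu_\ell$, applied to $Q_2\subset Q_3\subset\cdots$.

Let $\ell=p$, which is odd. The surface $S$ of \ref{surface}, with $N=2$, is a double cover of $Q_2$ via $(y,y',L)\mapsto(y+y',L(y'-x))$. By \ref{surface} all $1$-forms on $Q_2$ come from $J$, and hence so do the $p$-torsion sheaves. On $S$ the classes $\xi$ and $4\theta$ are the pullbacks of $F_1+F_2$ and of $(g+1)(F_1+F_2)$ minus the diagonal. These are independent in $H^1(C\times C,\Omega^1)$ by the K\"unneth formula. They stay independent on $S$, because $\deg q$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramthm}, (2) and (3)]
Let $T\to\M_g$ be smooth, where $T$ is a connected scheme with function field $K$ over which the curve has a section $x$. Then $(\jac_{d,g})_T=J\times B\mathbb G_m$, and $\cU_T$ is the gerbe of $n$-th roots of $\xi$ over $Q_m$. In both cases the tautological sheaf is $x^*\cL$. The schemes $J$ and $Q_m$ are smooth and proper over the regular scheme $T$, with connected fibers and a section. So the map $\Pic(\jac_{d,g})_T\to\Pic\cU_T$ has the same kernel and cokernel as
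\[
\Pic J_K\oplus\Z\xi\longrightarrow\Pic Q_{m,K}.
\]
It is injective by \ref{Qr}, and the units on both stacks are those of $T$. Hence pullback is fully faithful on the groupoids of invertible sheaves. By descent $\Pic\jac_{d,g}\to\Pic\cU$ is injective, and its image consists of the sheaves which lie in the image over every such $T$.

Let $m\ge3$. Then $\Pic\cU=\Pic\jac_{d,g}$ by \ref{Qr}. The stack $\cZ$ is dominated by the stack of data $(C,y,E,L,L^n\simeq\cO(2y+E))$, with $E$ effective of degree $m-2\ge1$. This stack is smooth over $\M_g$. Its fibers are connected, because for fixed $y$ we get a gerbe over a copy of $Q_{m-2}$. So $\cZ$ is irreducible.

Let $m=2$, so that $n=2$ and $d=1$. On $\cZ$ we have $L\simeq\eta(y)$ with $\eta\in J[2]$. The monodromy is transitive on the points of order two, so $\cZ$ has two components: $\cZ_0$, where $\eta=0$, and $\cZ_1$, where $\eta\ne0$.

Let $M\in\Pic\cU$. Its class in $H^2(Q_2,\Q_\ell)$ of the geometric fibers is monodromy invariant. By \ref{surface} and \ref{spec}, it is a combination of $\xi$, $\cZ_0$ and $\cZ$. The class of the diagonal of $\Sym^2C$ is a combination of $\theta$ and $\xi$. So on all fibers the class of $M$ is $a\theta+b\xi+c\cZ_0$, with constant coefficients. Over $T$ we can twist $M$ by a power of $x^*\cL$ so that it descends to $Q_2$, and this does not change $c$.

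Take $C$ hyperelliptic. Each of the $2^{2g}$ square roots $L$ of the hyperelliptic pencil gives a line $|L^2|$ in $Q_2$. The classes $\theta$ and $\xi$ have the same degrees on all these lines. The degree of $\cZ_0$ is $1$ if $L=\cO(w)$ for one of the $2g+2$ Weierstrass points $w$, and $0$ otherwise. Both cases occur since $g\ge2$. So $\cZ_0$ is independent of $\theta$ and $\xi$, and $c$ is a difference of two degrees of $M$, hence an integer. It vanishes if $M$ comes from $\jac_{d,g}$. By \ref{Q2} the sheaf $M-c\cZ_0$ comes from $\jac_{d,g}$.
\end{proof}

\section{Proof of the main theorem.}\label{end}

In this section $k$ is an arbitrary field. We first record the Picard group of the universal Jacobian.

\begin{prop}\label{picjac}
For $g\ge1$ the group $\Pic\jac_{d,g}$ is generated by $\lambda,\alpha,\beta$. The only relations are $10\lambda=0$ if $g=2$, and $12\lambda=0$ and $\beta-\alpha=d\lambda$ if $g=1$.
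\end{prop}
\begin{proof}
Over $\bar k$, by \cite[Theorem B]{FVa}, the group $\Pic\M_g$ embeds in $\Pic\jac_{d,g}$. The quotient is generated by $\alpha,\beta$ and is free, of rank $2$ if $g\ge2$ and of rank $1$ if $g=1$. For $g=1$ we have $\omega_\pi=\pi^*\lambda$, so $\beta-\alpha=d\lambda$ by (\ref{taut}). The same holds over $k$: the direct image of $\cO$ on $\M_g$ is $\cO$, so a sheaf which comes from $\M_g$ over $\bar k$ is the pullback of its direct image.

The group $\Pic\M_g$ is generated by $\lambda$. Its order is infinite for $g\ge3$, by \ref{etalethm} with $n=1$. It is $10$ for $g=2$ and $12$ for $g=1$, by \cite[Theorem B]{FVb}. Here we use that $\M_1$ is the classifying stack of the universal curve over $\M_{1,1}$, which has no characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first claim, (1) and (2)]
If $p\nmid n$ the stack is non empty by \cite[Proposition 4.5]{PTT}. If $p\mid n$, only the two cases of \ref{wild} can occur, and we will see that they do. Part (1) is \ref{etalethm}.

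Let $d>0$ and $p\nmid n$. The group $\Pic\B_{h,g,n}$ is the quotient of $\Pic\cU$ by the classes of the components of $\cZ$. If $g\ge1$ and $(g,n,d)\ne(1,2,1)$, this quotient is $\Pic\jac_{d,g}/\langle e\rho\rangle$ by \ref{ramthm}, and we apply \ref{picjac}. The case $(1,2,1)$ is contained in \cite[Proposition 4.6]{PTT}.

If $g=0$, then $\Pic\cU=\Pic\jac_{d,0}$ is infinite cyclic, $\cZ$ is irreducible, and $\rho$ is $n(nd-1)/\gcd(2,d+1)$ times a generator \cite[Proposition 2.6, Theorem 3.2, Remark 3.3]{PTT}. We conclude by \ref{ramthm}, (1).

This also covers $(g,n,d)=(0,2,1)$ with $p=2$. There the section is $au^2+buv+cv^2$. By the proof of \ref{wild} the cover is smooth exactly when $b\ne0$. As in the proof of \ref{ramthm}, (1), the integral divisor $b=0$ has class $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (3) and (4)]
Let $d=0$ and $g=1$, with $p$ arbitrary. An object of $\B_{1,1,n}$ is a $\mu_n$-torsor $D\to C$ between genus one curves. Locally on the base it is an isogeny, so $\mu_n$ acts on $D$ by translations. Thus an object is an elliptic curve $E$, an embedding $\mu_n\to E$ and an $E$-torsor $D$. Such objects exist in every characteristic, since we may take $E$ ordinary. So $\B_{1,1,n}$ is the classifying stack of the universal elliptic curve over the modular stack in the statement. The two Picard groups agree by \cite[Remark 1.2]{PTT}. Over $\C$ and for $n\ge13$ the modular stack is the curve $Y_1(n)$, which has positive genus. This proves (3).

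Let $d=0$, $g=2$ and $k=\C$. The tautological subgroup is finite, because $10\lambda=\rho=n(\alpha+\beta)=0$. Let $P\subset\Sp_4(\Z)$ be the stabilizer of $a_1$ modulo $n$. The coarse space of $\B_{h,2,n}$ is the complement of the locus of products in the Siegel threefold $P\backslash\mathbb H_2$. This locus is covered by the surfaces $Y_1(n_1)\times Y_1(n_2)$ with $n_1,n_2$ dividing $n$, so it has $o(n)$ components.

The group $P$ preserves the lattice $\{u\in H\mid\langle u,a_1\rangle\equiv0\bmod n\}$, which has type $(1,n)$. Hence $P\backslash\mathbb H_2$ is finite over the paramodular threefold of level $n$, and pullback is injective on rational Picard groups. By Bruinier \cite{Bru}, the Picard group of the paramodular threefold has rank at least $n/8-o(n)$. This proves (4).
\end{proof}

\end{document}
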